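# Assessing the lifetime of galactic halos in the Dirac-Born-Infeld framework for arbitrary tension and potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we will prove that a Dirac-Born-Infeld (DBI) field in its fluid regime cannot sustain a bound, long-lived halo with an extended flat rotation curve, whatever its brane tension and potential. Neither symmetry nor equilibrium is assumed, and the density may depart from the isothermal profile by any fixed factor. The result follows from an explicit, fully relativistic bound on the lifetime of the halo, which is below two orbital periods in a representative galaxy. It extends to the whole DBI family a no-go statement made for the free theory, and it excludes the exponential model proposed as a remedy. If the speed of sound stays away from that of light, every density cusp steeper than $r^{-2/3}$ up to the isothermal one is excluded as well, and this exponent is optimal. We will also derive an obstruction, based on satellite galaxies, which holds for any $k$-essence fluid whose energy density increases with its kinetic term.

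## I. Introduction

The flatness of galactic rotation curves [1] calls for halos whose density falls roughly as $r^{-2}$ and which survive for many orbits. On cosmological scales, dark matter can be imitated by fluids such as the Chaplygin gas [2], or by the more general DBI scalar [3], whose tension and potential are two free functions. It is natural to ask whether this freedom also allows for galaxies.

Aljaf, Gregoris and Khurshudyan [4] related the free DBI theory to the (Modified) Berthelot fluid. Using Newtonian hydrostatics and a spherical power-law ansatz, they argued that this theory fails to give flat rotation curves. They then proposed an exponential potential and tension to recover them.

The other general results known to us also concern equilibria. Static fields with a spacelike gradient can give flat curves [5–7], at the price of negative energy densities [8]. In the fluid regime, El-Zant [9] showed that a barotropic fluid in spherical hydrostatic equilibrium has no flat rotation curve if its speed of sound decreases with the density. The Chaplygin gas, for example, gives $\rho\propto r^{-2/3}$ [9, 10].

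Two possibilities remain open. First, a rolling field has stationary configurations only in shift-symmetric theories [11], so equilibrium arguments miss a generic DBI model. Second, a halo might be supported by internal motions instead of pressure, as allowed in [9] when the speed of sound is small. There are reasons to doubt this. Pressureless potential flows form caustics [12, 13], and it has been argued on physical grounds that irrotational dark matter does not virialize [14] and that a DBI fluid does not form halos [15]. Blow-up is also known for certain radial membranes without gravity [16]. However, the focusing argument for dust does not apply at nonzero speed of sound, because pressure gradients can be arbitrarily large on small scales.

Here we treat both possibilities through an inequality which contains neither derivatives of the density nor the velocity field between the points being compared. The scalar is a clock whose rate is fixed by the local density and gravitational potential. If two regions tick at different rates, the level sets of the field tilt, and this tilt is the flow velocity.

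Several ingredients are classical. Equality of the rates is the Tolman-Klein equilibrium condition [17], and the acceleration caused by unequal rates is the mechanism of the Josephson-Anderson relation [18]. Our comparison of worldlines is related to the description of flow lines as conformal geodesics, due to Lichnerowicz and Carter (see [19]). Riccati inequalities go back to Raychaudhuri [20] and, for averaged quantities, to Sideris [21]. To our knowledge, the lifetime bound and its consequences for halos are new.

In Sect. II we collect the relations we need, and in Sect. III we prove the lifetime bound. Sect. IV applies it to rotation curves and examines its assumptions. Sect. V deals with general $k$-essence, and Sect. VI concludes.

## II. Background field equations

### A. Fluid formulation of the DBI theory

We set $c=1$, use the signature $(-+++)$ and write $X=-\frac12\nabla_\mu\phi\nabla^\mu\phi$. The DBI Lagrangian, with arbitrary tension $T(\phi)>0$ and potential $V(\phi)$, is

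$$\mathcal L=-T\sqrt{1-2X/T}+T-V. \tag{1}$$

By the *fluid regime* we mean that $\phi$ is of class $C^1$ and $0<2X<T$. The field is then a perfect fluid with

$$c_s=\sqrt{1-2X/T},\qquad \rho=\frac{T}{c_s}-T+V,\qquad p=-Tc_s+T-V. \tag{2}$$

We measure the density by the enthalpy $h=\rho+p=T(1/c_s-c_s)$. It does not involve $V$, and it agrees with $\rho$ when $|p|\ll\rho$, as in a dark matter halo.

Let $\tau=\pm\int d\phi/\sqrt T$, with the sign chosen so that $\tau$ increases toward the future. Its level sets, which we call *leaves*, are spacelike. The fluid four-velocity is $-\alpha\nabla^\mu\tau$, where

$$\alpha=(-\nabla_\mu\tau\nabla^\mu\tau)^{-1/2}=(1-c_s^2)^{-1/2}. \tag{3}$$

Setting $a=\alpha-1>0$, we obtain

$$\frac{T^2}{h^2}=\alpha^4-\alpha^2=a(1+a)^2(2+a). \tag{4}$$

The tension is constant on each leaf, however it depends on $\phi$. We will therefore compare only points of the same leaf, using three consequences of (4).

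First, $2\le(1+a)^2(2+a)\le2\alpha^3$ gives

$$(1-c_s^2)^{3/2}\,\frac{T^2}{2h^2}\le a\le\frac{T^2}{2h^2}. \tag{5}$$

Second, $(1+a)^2(2+a)$ is increasing, so for any $\kappa\ge1$

$$h_2\ge h_1/\kappa\quad\Rightarrow\quad a_2\le\kappa^2a_1. \tag{6}$$

Third, $(T/h)^{1/2}$ is the geometric mean of $a$, $1+a$, $1+a$ and $2+a$, and is thus concave and increasing in $a$. Hence *$a$ is a convex increasing function of $h^{-1/2}$ which vanishes at the origin.*

These formulas also clarify the status of the arguments in [4]. For $V=0$, Eq. (2) gives $p=\rho/(1+\rho/T)$, which is barotropic only for constant tension. The correspondence with a general Berthelot fluid is built along a homogeneous solution, so it cannot be carried over to a halo. In the exponential model one imposes $p=0$ and $V=bT$ with $0<b<1$. Then $c_s$ is constant and $h$ is uniform on every leaf. The profile $\phi\sim\ln r$ found in [4] has a spacelike gradient and does not satisfy these conditions.

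### B. Leaves and tracers

We describe the galaxy on a convex open set $\mathcal B\subset\mathbb R^3$, with metric

$$ds^2=N^2\left(-dt^2+q_{ij}dx^idx^j\right),\qquad N=e^{\Phi},\qquad \tfrac12\delta_{ij}\le q_{ij}\le\delta_{ij}. \tag{7}$$

The shift has been removed by following the normals to the time slices. The continuous functions $N$ and $q_{ij}$ may depend on all four coordinates. The bounds on $q_{ij}$, understood as quadratic forms, say only that coordinate lengths are comparable to physical ones. We choose an observer $O$ at a fixed position $x_O$ and normalize $t$ so that $N=1$ there. In a weak field, $\Phi$ is the Newtonian potential relative to $O$.

Since $\tau$ increases along causal curves, each leaf through $O$ reaches any other position within a light-crossing time. By the implicit function theorem it is a $C^1$ graph $t=\Theta(\tau,x)$. The speed of the fluid relative to observers at rest is $u=(q^{ij}\partial_i\Theta\,\partial_j\Theta)^{1/2}<1$, and (3) becomes

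$$\partial_\tau\Theta=\frac{\alpha}{N}\sqrt{1-u^2}. \tag{8}$$

We consider the leaves in a compact interval of $\tau$, and denote by $t_{\rm life}$ the proper time of $O$ between the first and the last. Using slices of constant $t$ instead would change the duration by at most two light-crossing times.

A *tracer* is any $C^1$ timelike worldline $y$ which crosses all these leaves inside $\mathcal B$. If $w$ is its speed relative to the fluid, its proper time obeys

$$d\ell=\alpha\sqrt{1-w^2}\,d\tau. \tag{9}$$

A fluid element has $w=0$, and a tracer at rest has $w=u$. We define the *depth* of a tracer as

$$D=\frac{\sqrt{1-w^2}}{N}-1\ \ge\ -\Phi+\tfrac12\ln(1-w^2). \tag{10}$$

In the Newtonian limit $D=-\Phi-w^2/2$.

## III. Bounding the lifetime of a DBI halo

In this section we will show that DBI matter cannot remain, on average, both deeper in the potential and more dilute than the matter at $O$.

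Let $\langle\cdot\rangle$ be the average over a population of tracers, with probability weights that are the same on all leaves. Suppose that there are constants $\Delta,\Psi,L>0$, $Q>1$ and $\kappa\ge1$ such that on each leaf:

- **(H1)** The tracers are deeper: $\langle D\rangle\ge\Delta$.
- **(H2)** They are more dilute: either $\langle(h_O/h_y)^{1/2}\rangle\ge Q$, or $\langle(1-c_{s,y}^2)^{3/2}(h_O/h_y)^2\rangle\ge Q$.
- **(H3)** On the straight segment from $x_O$ to each tracer, $h\ge\min(h_O,h_y)/\kappa$ and $1/N\le1+\Psi$. Moreover, $D\ge-\Psi$ and $\langle|y-x_O|^2\rangle\le L^2$.

*Then, for any $T(\phi)>0$ and $V(\phi)$, and for every $\epsilon$ satisfying*

$$0<\epsilon\le\frac14,\qquad \epsilon\Psi<\Delta,\qquad \Psi+\epsilon\kappa^2(1+\Psi)\le\frac{Q-1}{Q+1}, \tag{11}$$

*the lifetime obeys*

$$\boxed{\,t_{\rm life}\le\pi L\sqrt{\frac{3}{\epsilon\,(\Delta-\epsilon\Psi)}}\,} \tag{12}$$

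In a galaxy with rotation speed $v$, both $\Delta$ and $\Psi$ are of order $v^2\ll1$, so the bound is a multiple of the crossing time $L/v$. The proof uses neither the Einstein equations nor the scalar equation of motion. It therefore holds in the presence of any baryons and in any metric theory of gravity.

### A. Eliminating the flow

We label the leaves by $\lambda\in[0,\lambda_*]$, where $d\lambda=\alpha_O\,d\tau$, and denote $d/d\lambda$ by a prime. Let $E=\alpha/(\alpha_ON)$, so that $E=1$ at $O$. Fix one tracer. Eqs. (7)–(9) give

$$\partial_\lambda\Theta=E\sqrt{1-u^2},\qquad \frac{d}{d\lambda}\Theta(\lambda,y)=\sqrt{A^2+S^2}, \tag{13}$$

where $A=E_y\sqrt{1-w^2}$ and $S^2=q_{ij}y'^iy'^j$. The first relation, evaluated at $O$, shows that $t_{\rm life}\le\lambda_*$.

On the segment $y_\sigma=x_O+\sigma(y-x_O)$, with $0\le\sigma\le1$, we define

$$\bar E=\max_\sigma E(y_\sigma)\ge\max(1,A),\qquad I=\int_0^1u^2(y_\sigma)\,d\sigma<1.$$

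We measure the tilt of the leaf by

$$F=\Theta(y)-(1-\epsilon)\Theta(x_O)-\epsilon\int_0^1\Theta(y_\sigma)\,d\sigma=\int_0^1(1-\epsilon+\epsilon\sigma)\,\partial_\sigma\Theta(y_\sigma)\,d\sigma. \tag{14}$$

By (7), $|\partial_\sigma\Theta|\le u\,|y-x_O|$, and therefore

$$|F|\le|y-x_O|\sqrt I. \tag{15}$$

Again by (7), the velocity $y_\sigma'=\sigma y'$ has $q$-norm at most $\sqrt2\,\sigma S$. Hence

$$\frac{d}{d\lambda}\Theta(\lambda,y_\sigma)\le\bar E\left(1-\frac{u^2}{2}\right)+\sqrt2\,\sigma uS.$$

The Cauchy-Schwarz inequality gives $\int_0^1\sigma u\,d\sigma\le\sqrt{I/3}$. Setting $\beta=\epsilon\sqrt{2I/3}<1$, we find

$$F'\ge\sqrt{A^2+S^2}-\beta S-(1-\epsilon)-\epsilon\bar E+\frac\epsilon2\bar EI. \tag{16}$$

The speed of the tracer drops out, because

$$\sqrt{A^2+S^2}-\beta S\ge A\sqrt{1-\beta^2}\ge A-\bar E\beta^2.$$

The coefficient of $I$ in (16) then becomes $\bar E(\epsilon/2-2\epsilon^2/3)$, which is at least $\epsilon/3$ for $\epsilon\le1/4$. Thus

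$$F'\ge G+\frac\epsilon3I,\qquad G:=A-(1-\epsilon)-\epsilon\bar E. \tag{17}$$

Together with (15), this is a Riccati inequality. We multiply it by $\chi^2$, where $\chi=\sin(\pi\lambda/\lambda_*)$, and integrate by parts. Maximizing the integrand over $I$ then removes the velocity field:

$$\int_0^{\lambda_*}G\chi^2d\lambda\le\int_0^{\lambda_*}\left(2|\chi\chi'|\,|y-x_O|\sqrt I-\frac\epsilon3\chi^2I\right)d\lambda\le\frac3\epsilon\int_0^{\lambda_*}|y-x_O|^2\chi'^2d\lambda. \tag{18}$$

### B. Eliminating the tension

We now bound $\langle G\rangle$ from below. Either form of (H2) implies

$$\langle a_y\rangle\ge Q\,a_O. \tag{19}$$

For the second form this follows from (5). For the first, we regard $a$ as a function of $\xi=h^{-1/2}$. Convexity, monotonicity and $a(0)=0$ give $\langle a(\xi_y)\rangle\ge a(\langle\xi_y\rangle)\ge a(Q\xi_O)\ge Q\,a(\xi_O)$.

Next, (10), (6) and (H3) give

$$\alpha_OA=(1+a_y)(1+D)\ge1+D+(1-\Psi)a_y,$$

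$$\alpha_O\bar E\le(1+\Psi)\left[1+\kappa^2(a_O+a_y)\right].$$

With $\eta=\epsilon\kappa^2(1+\Psi)$, it follows that

$$\alpha_OG\ge D-\epsilon\Psi+(1-\Psi-\eta)\,a_y-(1+\eta)\,a_O. \tag{20}$$

The last condition in (11) is equivalent to $Q(1-\Psi-\eta)\ge1+\Psi+\eta$, so the coefficient of $a_y$ is positive. Averaging (20) with the help of (H1) and (19), we obtain

$$\alpha_O\langle G\rangle\ge\Delta-\epsilon\Psi+\Psi a_O\ge\alpha_O(\Delta-\epsilon\Psi). \tag{21}$$

The last step uses $\Delta\le\Psi$, which holds because $D\le1/N-1$.

By (20), $G$ is bounded below uniformly over the population, so we may average (18) under the integral sign. Since $\int\chi'^2d\lambda=(\pi/\lambda_*)^2\int\chi^2d\lambda$, the result is

$$\Delta-\epsilon\Psi\le\frac{3\pi^2L^2}{\epsilon\lambda_*^2}.$$

Recalling that $t_{\rm life}\le\lambda_*$, we have proved (12).

## IV. Galactic rotation curves in the DBI framework

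A dark halo with constant rotation speed $v$ has $\Phi=v^2\ln r+{\rm const}$ and $h\propto r^{-2}$. We will now show that such a halo satisfies (H1) and (H2) simultaneously. The reason is that a small weight placed far out raises the mean dilution by a power of the radius, while it costs only a logarithm in depth.

### A. No flat rotation curves, for any speed of sound

Fix any tolerances $\kappa\ge1$ and $K\ge0$. Suppose that on every leaf, along a single radial segment $r_1\le r\le R$:

- $\Phi-v^2\ln r$ varies by at most $Kv^2$;
- $r^2h$ varies by at most a factor $\kappa$;
- $u^2\le Kv^2$ at the two endpoints.

*There are constants $\mathcal R$, $C$ and $v_0$, depending only on $\kappa$ and $K$, such that $R/r_1=\mathcal R$ and $v\le v_0$ imply $t_{\rm life}\le CR/v$, for every tension and potential.* A wider plateau contains such a segment, and the statement applies whenever the speed bound holds at its ends.

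To prove it, choose $m>1$ so large that $\mu:=3\sqrt\kappa/m$ satisfies

$$\mu\,(2+2K+\ln m)\le1. \tag{22}$$

Place $O$ at $r_O=e^{2K+2}r_1$ and set $R=mr_O$, which defines $\mathcal R$. Take two tracers at rest at $r_1$ and $R$, with weights $1-\mu$ and $\mu$. Let $M=6K+4+\ln m$ and $v_0^2=1/(5M)$.

On the segment, $|\Phi-v^2\ln(r/r_O)|\le Kv^2$. Since $u^2\le1/2$ at the tracers, (10) gives $D\ge-\Phi-u^2$. Thus $D\ge2v^2$ at $r_1$ and $D\ge-(2K+\ln m)v^2$ at $R$. By (22), (H1) holds with $\Delta=v^2$.

The outer tracer alone gives $\langle(h_O/h_y)^{1/2}\rangle\ge\mu m/\sqrt\kappa=3$, so (H2) holds with $Q=3$.

On each of the two segments ending at $O$, the density is at least $1/\kappa$ times its value at the outer end. Also, $1/N\le e^{(3K+2)v^2}\le1+Mv^2$. Hence (H3) holds with $\Psi=Mv^2\le1/5$ and $L=R$.

The choice $\epsilon=\min\{1/(4\kappa^2),\,1/(2M)\}$ satisfies (11), and (12) yields

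$$t_{\rm life}\le\pi\sqrt{\frac6\epsilon}\;\frac Rv. \tag{23}$$

This covers the free theory and the exponential model of [4], both in hydrostatic equilibrium ($u=0$) and away from it.

### B. Lifetime of a representative halo

The constants above are generous. We now obtain a realistic one, and at the same time drop all assumptions on the flow speed.

Let $v\le0.05$ and place $O$ at $r_O=R/4$. Assume that on every leaf:

- for $R/12\le r\le R$, we have $\Phi=v^2\ln(r/r_O)$, and $r^2h$ varies by at most a factor 2;
- in the core $r\le R/12$, we have $h\ge h_O/2$, $\Phi\le-v^2\ln3$ and $1/N\le1+3v^2$;
- in the shell $3R/4\le r\le R$, we have $c_s\le0.1$.

Suppose that *just one* fluid element stays in the core and *just one* stays in the shell. Give them the weights $9/10$ and $1/10$. For the outer element $h_O/h_y\ge9/2$, so

$$\langle D\rangle\ge(0.9\ln3-0.1\ln4)\,v^2>0.85\,v^2,$$

$$\left\langle(1-c_{s,y}^2)^{3/2}(h_O/h_y)^2\right\rangle\ge0.1\,(0.99)^{3/2}(4.5)^2>1.99,$$

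$$\langle|y-x_O|^2\rangle\le0.9\,(R/3)^2+0.1\,(5R/4)^2=0.25625\,R^2.$$

A segment never reaches a radius larger than that of its outer end, so (H3) holds with $\kappa=2$ and $\Psi=3v^2$. The value $\epsilon=0.08$ satisfies (11), because $\Psi+0.32(1+\Psi)<0.33<0.99/2.99$. We conclude that

$$t_{\rm life}\le\pi\sqrt{\frac{3\times0.25625}{0.08\times0.61}}\;\frac Rv<\frac{4\pi R}{v}. \tag{24}$$

The halo lasts less than two orbital periods at its edge. For $R=24$ kpc and $v=200$ km/s, this is under 1.5 Gyr.

Two variants cover flows which mix the core with the shell.

In the first, we use tracers at rest, one at $r=3R/4$ and one at a point of the core where $\Phi\le-2v^2$. Suppose that $u^2\le3v^2/2$ at these two points, which is the mean square speed in a collisionless isothermal sphere. Then (10) gives $\langle D\rangle>(1.8-0.11-0.76)v^2>0.85\,v^2$, and (24) is unchanged.

In the second, the speeds are arbitrary but the halo as a whole keeps its matter. We average over fluid elements, assuming that the fraction inside radius $r$ is $r/R$ and that $c_s\le0.1$ throughout $R/12\le r\le R$. Moving $O$ to $r_O=0.45R$ gives

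$$\langle D\rangle\ge\left(\frac{11}{12}-\ln\frac{R}{r_O}\right)v^2>0.11\,v^2,\qquad Q=(0.99)^{3/2}\,\frac{1-12^{-5}}{20}\left(\frac R{r_O}\right)^4>1.2.$$

With $\Psi=4v^2$, $L=1.45R$ and $\epsilon=0.014$, we get the weaker but still finite bound $t_{\rm life}<300R/v$.

### C. The critical slope

Consider now a cusp with $2/3<\gamma<2$, for which $r^\gamma h$ varies by at most a factor $\kappa$ on each leaf and

$$v^2(r)=v_O^2\left(\frac r{r_O}\right)^{2-\gamma},\qquad\Phi=\frac{v^2(r)-v_O^2}{2-\gamma}. \tag{25}$$

Let these relations hold on a radial segment $r_O/m\le r\le mr_O$. At its ends, suppose that $u^2\le Kv^2(r)$ and $c_s\le c_*<1$. We place tracers at rest there, and give the outer one the weight

$$\mu=3\kappa^2(1-c_*^2)^{-3/2}m^{-2\gamma},$$

which is below 1 for large $m$. The second form of (H2) holds with $Q=3$. For small $v_O$ we again have $D\ge-\Phi-u^2$, whence

$$\frac{\langle D\rangle}{v_O^2}\ge\frac1{2-\gamma}-\left(K+\frac1{2-\gamma}\right)\left(m^{\gamma-2}+\mu\,m^{2-\gamma}\right). \tag{26}$$

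Since $\mu\,m^{2-\gamma}\propto m^{2-3\gamma}$, the right-hand side is positive for large $m$. Fix such an $m$. Then (H3) holds with $L=mr_O$ and with $\Psi$ a fixed multiple of $v_O^2$. For small enough $v_O$, (11) admits an $\epsilon$ independent of $v_O$. Therefore

$$t_{\rm life}\le C(\gamma,\kappa,K,c_*)\,\frac{r_O}{v_O}. \tag{27}$$

This includes the $r^{-1}$ cusp of the Navarro-Frenk-White profile [22].

The exponent $2/3$ cannot be lowered. For constant $T$ and $V$ in a static metric, $\tau=N(0)\,t$ solves the scalar equation wherever $N>N(0)$, with $c_s^2=1-N(0)^2/N^2$. If $\Phi-\Phi(0)\propto r^{4/3}$ is small, then $h\simeq T/c_s\propto r^{-2/3}$. This is the self-gravitating Chaplygin sphere of [9, 10], which has $\gamma=2/3$ and lasts forever.

### D. Fields which also fill the Universe

The outer tracer served only to control the unknown tension, and cosmology can do this instead. Suppose that a homogeneous solution passes through the same values of $\phi$, with enthalpy $\bar h$ and $\bar c_s^2\le1/2$. Then (4) gives $T^2\le2\bar h^2$, and (5) gives $a\le(\bar h/h)^2$.

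Take a single tracer with $D\ge\Delta$. Suppose that $(\bar h/h)^2\le a_*<\Delta$ and $1/N\le1+\Psi$ on its segment. The definition of $G$ then gives

$$\alpha_OG\ge1+\Delta-(1+a_*)(1+\epsilon\Psi)=(1+a_*)(\Delta_*-\epsilon\Psi),\qquad\Delta_*=\frac{\Delta-a_*}{1+a_*}.$$

Since $\alpha_O\le1+a_*$, Eq. (18) yields (12) with $\Delta_*$ in place of $\Delta$, for any $0<\epsilon\le1/4$ with $\epsilon\Psi<\Delta_*$. No density profile has been assumed.

For example, an overdensity of $10^4$ gives $a_*=10^{-8}$, while $v^2\simeq4.5\times10^{-7}$ at 200 km/s. The core element of Sect. IV B then has $\Delta_*>1.07v^2$, $\Psi=3v^2$ and $L=8$ kpc. With $\epsilon=1/6$, it cannot remain in the core for as long as 0.7 Gyr.

### E. Role of the assumptions

Some condition expressing that the halo is bound is necessary. In the Newtonian limit, a steady radial wind with negligible $c_s$ in a prescribed logarithmic potential has $r^2h\propto1/u$ and $u^2=Kv^2-2v^2\ln(r/r_1)$. It satisfies the three conditions of Sect. IV A forever, up to $\ln(R/r_1)=K(1-\kappa^{-2})/2$. For $\kappa>1$, the width $\mathcal R$ must therefore grow exponentially with $K$, as it does in our proof.

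The fluid regime excludes oscillating fields, such as fuzzy dark matter, about which we make no claim. It also excludes static profiles $\phi(r)$. For these, setting $s=\sqrt{1-2X/T}\ge1$, the gravitating density is

$$\rho+p_r+2p_t=-T\left(s+\frac1s-2\right)-2V.$$

They can attract only if $V<0$, in agreement with [8].

Finally, (H3) allows arbitrarily dense clumps on the segments, but not arbitrarily empty gaps. Our bound thus does not cover a halo fragmented into lumps in a near vacuum. The result of the next section needs no information on the intervening matter.

## V. $k$-essence as a dark matter candidate

A $k$-essence Lagrangian $P(\phi,X)$ can be tuned to give one isothermal halo. We will show that the presence of a satellite leads to an obstruction which no tuning removes.

Assume that $X>0$ and that, for each $\phi$, the allowed values of $X$ form an interval on which $\partial\rho/\partial X=P_X+2XP_{XX}>0$. This is the usual no-ghost condition. Sect. II B applies with $\tau=\pm\phi$ and $\alpha=(2X)^{-1/2}$. On each leaf, $\alpha$ is then a decreasing function of $\rho$.

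Let $y$ be a fluid element of the host, and let $z$ be any timelike worldline inside the satellite. Write $n=d\ell/dt$ for their clock rates, and suppose that on every leaf

$$\rho_z\ge\rho_y,\qquad n_z\ge(1+\Delta)\,n_y,\qquad\Delta>0. \tag{28}$$

From (9), $dt_y/d\tau=\alpha_y/n_y$ and $dt_z/d\tau\le\alpha_z/n_z$. Since $\alpha_z\le\alpha_y$, we get $dt_y\ge(1+\Delta)\,dt_z$. While a time $t_*$ elapses along $z$, the difference $\Theta(y)-\Theta(z)$ thus increases by at least $t_*\Delta$. Its modulus must be at least half of this on the first or on the last leaf. On that leaf, *every* path joining $y$ to $z$ satisfies

$$\int u\,|dx|\ge|\Theta(y)-\Theta(z)|\ge\tfrac12\,t_*\Delta. \tag{29}$$

As an illustration, take a host with a flat rotation curve at $v=200$ km/s, and a fluid element which stays within 20 kpc of its center. Let a dwarf satellite, denser than that element and with a negligible potential well of its own, follow a circular orbit at 80 kpc. Then $\Delta\simeq(\ln4-\frac12)v^2$, and the two worldlines are at most 100 kpc apart. For $t_*=10$ Gyr, Eq. (29) requires a mean flow speed of about 1800 km/s or more along the line between them. This is nine times the rotation speed, and far above the escape speed of such a galaxy.

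Difficulties with substructure were discussed for a particular kinetic model in [23]. Eq. (29) holds for every Lagrangian in the class above and for any geometry of the flow.

## VI. Conclusion

We have studied DBI halos without assuming equilibrium or symmetry. Our main findings are the following.

*(i)* For every tension and potential, matter which is on average deeper and more dilute than at a reference point obeys the lifetime bound (12).

*(ii)* Consequently, no DBI fluid sustains a bound, long-lived halo with an extended flat rotation curve and a density within a fixed factor of the isothermal one. The failure attributed in [4] to the free theory is shared by the whole family, including the exponential model.

*(iii)* When the speed of sound stays away from that of light, the threshold for long-lived cusps is exactly $r^{-2/3}$. Internal motions of the order of the circular speed cannot support a steeper power law than pressure alone does.

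*(iv)* In any ghost-free $k$-essence fluid, a dense satellite high in the potential of its host forces flow speeds which grow linearly with the time it survives.

The bound does not determine how a halo ends. Its profile may change, its matter may cease to be bound, or the field may leave the fluid regime through a caustic or a gradient which is no longer timelike. Scalar models of galactic dark matter that rely on the last outcome need a description beyond the single irrotational fluid.

## References

[1] V. C. Rubin, W. K. Ford and N. Thonnard, Astrophys. J. **238**, 471 (1980).

[2] A. Kamenshchik, U. Moschella and V. Pasquier, Phys. Lett. B **511**, 265 (2001).

[3] E. Silverstein and D. Tong, Phys. Rev. D **70**, 103505 (2004).

[4] M. Aljaf, D. Gregoris and M. Khurshudyan, *Assessing the foundation and applicability of some dark energy fluid models in the Dirac-Born-Infeld framework*, arXiv:2010.05278.

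[5] C. Armendariz-Picon and E. A. Lim, arXiv:astro-ph/0505207.

[6] D. Bertacca, N. Bartolo and S. Matarrese, arXiv:0712.0486.

[7] C. Caputo, D. Bertacca, A. Bassi and S. Matarrese, arXiv:2603.26562.

[8] A. Diez-Tejedor and A. X. Gonzalez-Morales, arXiv:1306.4400.

[9] A. A. El-Zant, Mon. Not. R. Astron. Soc. **453**, 2250 (2015), arXiv:1507.07369.

[10] T. de Beer and J. W. van Holten, arXiv:1712.02129.

[11] R. Akhoury, C. S. Gauthier and A. Vikman, arXiv:0811.1620.

[12] G. Felder, L. Kofman and A. Starobinsky, arXiv:hep-th/0208019.

[13] N. Arkani-Hamed, H.-C. Cheng, M. A. Luty, S. Mukohyama and T. Wiseman, arXiv:hep-ph/0507120.

[14] I. Sawicki, V. Marra and W. Valkenburg, arXiv:1307.6150.

[15] J. Khoury, arXiv:1409.0012.

[16] L. Cai and J. Liu, arXiv:2508.07895.

[17] O. Klein, Rev. Mod. Phys. **21**, 531 (1949).

[18] P. W. Anderson, Rev. Mod. Phys. **38**, 298 (1966).

[19] C. M. Markakis, arXiv:1410.7777.

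[20] A. Raychaudhuri, Phys. Rev. **98**, 1123 (1955).

[21] T. C. Sideris, Commun. Math. Phys. **101**, 475 (1985).

[22] J. F. Navarro, C. S. Frenk and S. D. M. White, Astrophys. J. **490**, 493 (1997).

[23] D. Giannakis and W. Hu, arXiv:astro-ph/0501423.
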